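\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Curvature flows in the sphere via convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gerhardt's theorem on dual contracting and expanding flows of strictly convex hypersurfaces in $\Sp^{n+1}$. The curvature bounds all come from one avoidance principle: if the Euclidean convex hull of one solution misses a scaled copy of another solution initially, then it does so at all later times. The proof of this principle uses no evolution equation for the curvature. We also obtain the exponential convergence of the rescaled flows without assuming strict concavity.
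\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $F$ be a smooth, positive, symmetric function on the positive cone $\Gamma_+\subset\R^n$ which is homogeneous of degree $1$ and monotone, i.e., $F_i=\partial F/\partial\ka_i>0$. We assume that $F(1,\dots,1)=1$ and that $F$ and its inverse
\[
\tilde F(\ka_1,\dots,\ka_n)=F(\ka_1^{-1},\dots,\ka_n^{-1})^{-1}
\]
are concave. Our subject is the contracting flow
\begin{equation}\label{E:con}
\dot x=-F\nu
\end{equation}
and the expanding flow
\begin{equation}\label{E:exp}
\dot x=\tilde F^{-1}\nu
\end{equation}
of strictly convex hypersurfaces in $\Sp^{n+1}$. Gerhardt \cite{G} showed that polarity exchanges the two flows, and he determined their asymptotic behaviour. We give a new proof of his theorem, in the following form. The open hemisphere with center $q$ is denoted by $\mathcal H(q)$, and $|\cdot|_m$ is the norm of $C^m(\Sp^n)$.

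\begin{thm}\label{T:main}
Let $M_0\subset\Sp^{n+1}$ be a smooth, closed, connected, strictly convex hypersurface with polar $\tilde M_0$. Let $M(t)$ and $\tilde M(t)$ be the maximal solutions of \eqref{E:con} and \eqref{E:exp} starting from $M_0$ and $\tilde M_0$.
\begin{enumerate}
\item[(i)] The two solutions are defined on the same finite interval $[0,T^*)$ and are polar to each other at every time.
\item[(ii)] $M(t)$ shrinks to a point $x_0$, and there is $t_0<T^*$ such that $M(t)$ stays in a compact subset of $\mathcal H(x_0)$ for $t\ge t_0$. The hypersurfaces $\tilde M(t)$ lie in $\mathcal H(-x_0)$ for all $t$ and converge to its equator.
\item[(iii)] Let $\Theta=\arccos e^{t-T^*}$ be the radius of the spherical solution of \eqref{E:con} that vanishes at time $T^*$. For $t\ge t_0$, the hypersurfaces $M(t)$ and $\tilde M(t)$ are graphs of functions $u$ and $u^*$ in geodesic polar coordinates about $x_0$ and $-x_0$, and
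\[
|u|_m+|\tfrac\pi2-u^*|_m\le c_m\Theta\qquad\forall\,m\in\mathbb N.
\]
The rescaled principal curvatures $\Theta\ka_i$ of $M(t)$ and $\Theta^{-1}\tilde\ka_i$ of $\tilde M(t)$ lie between two positive constants.
\item[(iv)] There is $\delta>0$ such that, with $\tau=-\log\Theta$ and for $t\ge t_0$,
\[
|u\Theta^{-1}-1|_m+|(\tfrac\pi2-u^*)\Theta^{-1}-1|_m\le c_me^{-\delta\tau}\qquad\forall\,m\in\mathbb N.
\]
\end{enumerate}
\end{thm}

In \cite{G}, part (iv) is proved when $F$ is strictly concave or $F=\frac1nH$. We do not need this restriction.

Contraction to a round point goes back to Huisken \cite{H} for the mean curvature flow. Andrews \cite{A94,A07} treated general speeds in Euclidean space, and Makowski and Scheuer \cite{MS} proved $C^{1,\alpha}$ convergence of expanding flows in the sphere. The proof in \cite{G} combines the tensor maximum principle of \cite{A07}, the comparison of inradius and circumradius from \cite{A94}, an upper bound for the speed in the manner of Tso \cite{T}, a lower bound from the Harnack inequality, and Huisken's Stampacchia iteration.

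Andrews and Langford \cite{AL} found a shorter way to round points in Euclidean space, and theirs is the work closest to ours. They use two-sided noncollapsing: at every point there are an inscribed and an enclosing tangent ball with curvatures comparable to $F$. Noncollapsing estimates originate in \cite{SW,A12}. For our speeds the interior estimate is due to \cite{ALM,AHLW} and the exterior one to \cite{AL}, where the spherical case is stated under an upper bound for $\sum F_i$. The proofs in \cite{ALM,AHLW,AL} derive a differential inequality for a two-point function; see also the recent paper \cite{SZ}. This function is singular on the diagonal, which has to be treated separately. For the exterior estimate, the diagonal case requires the evolution of the second fundamental form and an analysis of the second derivatives of $F$ on symmetric matrices.

We adopt from \cite{AL} the plan of starting with two-sided noncollapsing, but we prove it differently. Lemma~\ref{L:hull} says that, in $\R^{n+2}$, the distance from the convex hull of one solution to a scaled copy of another does not decrease. Comparing a solution with its own time translate then gives the interior and the exterior estimate together. There is no diagonal case, and neither $F$ nor the curvature is differentiated. This lemma appears to be new. The way in which arithmetic and harmonic means of Hessians enter its proof comes from the concavity maximum principles of Korevaar \cite{Ko}, Alvarez, Lasry and Lions \cite{ALL}, and Bourni and Langford \cite{BL}.

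Noncollapsing yields $\ka_i\sim\Theta^{-1}$ by comparison with spheres. For (iv) we use Huisken's $L^p$ method \cite{H}, applied to the scale invariant member of the family of pinching functions used in \cite{G}. Since all derivatives are already bounded at that stage, no iteration is needed, and the Ricci identity takes the place of strict concavity. No blow-up argument is used.

\begin{rem}
The assumption $n\ge2$ is implicit in \cite{G}, which relies on the theorem of do Carmo and Warner and on curvature pinching. Apart from classical facts on convex hypersurfaces and their evolution, recalled in Sections~\ref{S:not}--\ref{S:polar}, we use only the estimates of Krylov and Schauder and interpolation inequalities.
\end{rem}

\section{Notation and standard facts}\label{S:not}

We regard $\Sp^{n+1}$ as the unit sphere of $\R^{n+2}$, and $\conv$ denotes the convex hull in $\R^{n+2}$. Strictly convex hypersurfaces are always smooth, closed and connected, with positive principal curvatures $\ka_1\le\dots\le\ka_n$. By \cite{dCW}, such a hypersurface $M$ is embedded and bounds a convex body $\hat M$ in an open hemisphere, and its exterior normal satisfies
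\begin{equation}\label{E:convex}
\ip{\nu(x)}y<0\qquad\forall\,x\in M,\ y\in\hat M\setminus\{x\}.
\end{equation}
We write $g_{ij}$ for the metric, $\nabla$ for its connection, $A=(h^i_j)$ for the Weingarten map and $H=\tr A$. Along a geodesic $x(s)$ of $M$,
\begin{equation}\label{E:gauss}
x''=-|x'|^2x-\ip{Ax'}{x'}\nu.
\end{equation}
Hence, if a linear function $\ip P\cdot$ attains its maximum over $M$ at $x$, then
\begin{equation}\label{E:support}
P=ax+b\nu\quad\text{with}\quad a+bA\ge0.
\end{equation}

Solutions of \eqref{E:con} and \eqref{E:exp} are understood to be strictly convex. They exist for a short time, are unique, and obey the comparison principle. Under \eqref{E:con} the bodies $\hat M(t)$ are strictly decreasing. With $\mathcal L=\partial_t-F^{kl}\nabla_k\nabla_l$, we have
\begin{equation}\label{E:evol}
\begin{aligned}
\mathcal LF&=(F^{kl}h_{kr}h^r_l+F^{kl}g_{kl})F,\\
\mathcal Lh^j_i&=(F^{kl}h_{kr}h^r_l-F^{kl}g_{kl})h^j_i+2F\delta^j_i+F^{kl,rs}\nabla_ih_{kl}\nabla^jh_{rs},
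\end{aligned}
\end{equation}
cf.\ \cite[Lemmas 2.3.4 and 2.4.3]{CP}. These two equations are needed only in Section~\ref{S:round}.

If $q$ is an interior point of $\hat M$, then $M$ is a graph $x=\cos u\,q+\sin u\,\xi$ over the unit sphere $(\Sp^n,\sigma)$ of $q^\perp$. Let $D$ be the connection of $\sigma$, and put $\varphi=\log\tan\frac u2$ and $v=\sqrt{1+|D\varphi|^2}$. With derivatives of $\varphi$ taken with respect to $\sigma$,
\begin{equation}\label{E:graph}
\begin{aligned}
g_{ij}&=\sin^2u\,(\sigma_{ij}+\varphi_i\varphi_j),\qquad
\nu=v^{-1}(-\sin u\,q+\cos u\,\xi-D\varphi),\\
v\sin u\;h^i_j&=\cos u\,\delta^i_j-(\sigma^{ik}-v^{-2}\varphi^i\varphi^k)\varphi_{kj},
\end{aligned}
\end{equation}
and \eqref{E:con} reads $\partial_tu=-vF$. The ball of radius $u_{\min}$ about $q$ lies in the hemisphere $\{\ip\nu\cdot\le0\}$, so
\begin{equation}\label{E:grad}
v^{-1}\sin u=-\ip\nu q\ge\sin u_{\min}.
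\end{equation}
The letter $c$ denotes positive constants, independent of time, which may change from line to line.

\section{Curvature functions}

Evaluated at the eigenvalues, $F$ and $\tilde F$ define smooth, monotone and concave functions of positive definite symmetric matrices, cf.\ \cite[Section 2.1]{CP}. Monotonicity gives $\ka_1\le F\le\ka_n$.

\begin{lem}\label{L:F}
\textup{(i)} If the $B_k$ are positive definite, $\lam_k>0$ and $\sum\lam_k=1$, then
\[
F\Big(\big(\textstyle\sum\lam_kB_k^{-1}\big)^{-1}\Big)\le\sum\lam_kF(B_k)\le F\big(\textstyle\sum\lam_kB_k\big).
\]
\textup{(ii)} We have $\sum F_i\ge1$ and $F\le\frac1nH$. If all $\ka_i/F$ lie in a fixed compact subset of $(0,\infty)$, then $\frac1nH-F\le cF^{-1}|A-\frac1nH|^2$.
\end{lem}

\begin{proof}
The second inequality in (i) is the concavity of $F$. The first holds because $1/\tilde F$ is convex and $F(B)=1/\tilde F(B^{-1})$.

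By concavity and Euler's relation, $F(\mu)\le\sum F_i(\ka)\mu_i$ for $\mu,\ka\in\Gamma_+$. Taking $\mu=(1,\dots,1)$ gives $\sum F_i\ge1$. Taking $\ka=(1,\dots,1)$, where $F_i=\frac1n$, gives $F\le\frac1nH$. The last claim is Taylor's formula at $\frac1nH(1,\dots,1)$, combined with homogeneity.
\end{proof}

\section{Polar hypersurfaces and dual flows}\label{S:polar}

For strictly convex $M$, the Gau{\ss} map $\tilde x=\nu$ embeds $M$ onto the boundary $\tilde M$ of the polar body $\{y\in\Sp^{n+1}:\ip y\cdot\le0\text{ on }\hat M\}$. The hypersurface $\tilde M$ is strictly convex, with exterior normal $x$, metric $h_{ik}h^k_j$ and principal curvatures $\tilde\ka_i=\ka_i^{-1}$, and its polar is $M$; cf.\ \cite[Section 9.2]{CP}. The next observation is Gerhardt's.

\begin{lem}\label{L:dual}
Up to reparametrization, $M(t)$ solves \eqref{E:con} if and only if the polars $\tilde M(t)$ solve \eqref{E:exp}. In particular, the maximal existence times agree.
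\end{lem}

\begin{proof}
Differentiating $\ip x{\tilde x}=0$ gives $\ip{\dot{\tilde x}}x=-\ip{\dot x}{\tilde x}$. So the exterior normal speed of $\tilde M$ equals the interior normal speed of $M$. Moreover, $\tilde F(\tilde\ka)^{-1}=F(\ka)$. Tangential velocities can be removed by a time dependent diffeomorphism.
\end{proof}

We may therefore work with the contracting flow until Section~\ref{S:inv}.

\section{First estimates: convex hulls}

\begin{lem}[Avoidance principle]\label{L:hull}
Let $M(t)$ and $N(t)$, $0\le t\le T$, solve \eqref{E:con}, and let $0<\theta<1$. If the Euclidean distance
\[
d(t)=\dist\big(\theta N(t),\conv M(t)\big)
\]
is positive at $t=0$, then it is nondecreasing.
\end{lem}

\begin{proof}
The function $d$ is Lipschitz, so it suffices to show $\dot d\ge0$ at a time $t\in(0,T)$ where $d$ is positive and differentiable. Choose $x\in N$ and $z=\sum\lam_ky_k$ with $|\theta x-z|=d$, where the $y_k\in M$ are distinct, $\lam_k>0$ and $\sum\lam_k=1$. Let $\nu,A$ belong to $N$ at $x$, and $\nu_k,A_k$ to $M$ at $y_k$. Put
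\[
P=\theta x-z,\qquad a=\ip Pz,\qquad V=T_xN.
\]

\emph{Step 1: first variation.} Since $z$ is the point of $\conv M$ nearest to $\theta x$, we have $\ip P\cdot\le a$ on $M$, with equality at every $y_k$. By \eqref{E:support},
\[
P=ay_k+b_k\nu_k,\qquad Q_k:=a+b_kA_k\ge0.
\]
We claim that $ab_k<0$. If there is only one point $y_1=z$, then $a=\theta\ip xz-1<0$, and $Q_1\ge0$ forces $b_1>0$. Otherwise, pick $l\ne k$. The equation $\ip P{y_l}=a$ reads
\[
b_k\ip{\nu_k}{y_l}=a(1-\ip{y_k}{y_l}),
\]
and the claim follows from \eqref{E:convex} and $P\ne0$. As $a^2+b_k^2=d^2$, all the $b_k$ are equal to one number $b$, and $ab<0$.

Minimality in $x$ gives $P\perp V$. Hence $z\perp V$, and
\begin{equation}\label{E:aprime}
P=a'x+b'\nu\quad\text{with}\quad\theta a'=\ip P{z+P}\ge a.
\end{equation}

\emph{Step 2: comparing the tangent spaces.} For $w\in V$ set
\[
L_kw=w-\ell_k(w)(y_k-z),\qquad\ell_k(w)=\frac{\ip w{y_k}}{1-\ip z{y_k}},
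\]
with $\ell_k=0$ if $z=y_k$. The vector $L_kw$ is orthogonal to $y_k$ and to $P$. Since $b\ne0$, it lies in $T_{y_k}M$. Using $w\perp z$, we find
\[
|L_kw|^2=|w|^2-\ell_k(w)^2(1-|z|^2)\le|w|^2.
\]
Because $Q_k\ge0$, the min-max principle shows that the ordered eigenvalues of $L_k^*Q_kL_k$ are at most those of $Q_k$. So there is a symmetric endomorphism $B_k$ of $V$, with the same eigenvalues as $A_k$, such that
\begin{equation}\label{E:Bk}
0\le L_k^*Q_kL_k\le a+bB_k.
\end{equation}

\emph{Step 3: second variation.} Let $w_k\in V$ be arbitrary and $w=\sum\lam_kw_k$. Let $x(s)$ and $y_k(s)$ be the geodesics of $N$ and $M$ with initial velocities $w/\theta$ and $L_kw_k$. Put
\[
\lam_k(s)=\lam_k\Big(1+s\ell_k(w_k)-s\sum_l\lam_l\ell_l(w_l)\Big),\qquad z(s)=\sum\lam_k(s)y_k(s).
\]
For small $|s|$ we have $z(s)\in\conv M$, and
\[
z'(0)=\sum\lam_k\big(L_kw_k+\ell_k(w_k)(y_k-z)\big)=w=\theta x'(0).
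\]
The function $|\theta x(s)-z(s)|^2$ has a minimum at $s=0$. By \eqref{E:gauss} and $P\perp y_k'(0)$,
\[
0\le\ip P{\theta x''-z''}=-\theta^{-1}\ip{(a'+b'A)w}w+\sum\lam_k\ip{Q_kL_kw_k}{L_kw_k}.
\]
We multiply by $\theta^2<1$ and use \eqref{E:aprime} and \eqref{E:Bk} to get
\begin{equation}\label{E:second}
a|w|^2+\theta b'\ip{Aw}w\le\sum\lam_k\big(a|w_k|^2+b\ip{B_kw_k}{w_k}\big).
\end{equation}

\emph{Step 4: comparing the speeds.} We show that
\begin{equation}\label{E:speeds}
\theta b'F(A)\le b\sum\lam_kF(B_k).
\end{equation}
If $b<0$, take all $w_k=w$ in \eqref{E:second}. Then $\theta b'A\le b\sum\lam_kB_k$. Thus $b'<0$, and \eqref{E:speeds} follows from monotonicity and the second inequality of Lemma~\ref{L:F}\,(i).

If $b>0$, then $a<0$. Given $w$, take $w_k=B_k^{-1}Bw$, where $B=(\sum\lam_kB_k^{-1})^{-1}$. Then $\sum\lam_kw_k=w$ and $\sum\lam_k|w_k|^2\ge|w|^2$, so \eqref{E:second} gives $\theta b'A\le bB$. For $b'\le0$ the inequality \eqref{E:speeds} is trivial. For $b'>0$ it follows from monotonicity and the first inequality of Lemma~\ref{L:F}\,(i).

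Finally, let $x$ and the $y_k$ move with their flows, keeping the $\lam_k$ fixed. Then $|\theta x-z|\ge d$ at all times, with equality at time $t$. Therefore
\[
d\dot d=\ip P{\theta\dot x-\dot z}=-\theta b'F(A)+b\sum\lam_kF(B_k)\ge0.\qedhere
\]
\end{proof}

From now on $M(t)$, $0\le t<T^*$, is the maximal solution of \eqref{E:con} starting from $M_0$.

\begin{thm}\label{T:balls}
There are constants $0<\alpha<1<\beta$ such that, for all $t$ and all $x,y\in M(t)$,
\begin{equation}\label{E:nc}
\alpha F(x)(1-\ip xy)\le-\ip{\nu(x)}y\le\beta F(x)(1-\ip xy).
\end{equation}
\end{thm}

\begin{proof}
On $M_0$ the quotient $-\ip{\nu(x)}y/(1-\ip xy)$ is positive for $x\ne y$, and its limits as $y\to x$ are the normal curvatures. So we can choose $\alpha<1<\beta$ such that \eqref{E:nc} holds at $t=0$ with $2\alpha$ and $\beta/2$ in place of $\alpha$ and $\beta$.

Let $\gamma\in\{\alpha,\beta\}$ and $\theta=1-\epsilon/\gamma$. Along a flow line $x=x(t)$,
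\begin{equation}\label{E:shift}
\theta x(t+\epsilon)=x-\frac\epsilon\gamma(x+\gamma F\nu)+O(\epsilon^2).
\end{equation}
For $x\in M_0$ put $P=\nu-2\alpha Fx$ if $\gamma=\alpha$, and $P=\frac\beta2Fx-\nu$ if $\gamma=\beta$. Then $\ip P\cdot\le\ip Px$ on $\conv M_0$, and $\ip P{x+\gamma F\nu}<0$, uniformly in $x$. By \eqref{E:shift}, $\theta M(\epsilon)$ misses $\conv M_0$ for all small $\epsilon>0$. Lemma~\ref{L:hull} with $N(t)=M(t+\epsilon)$ shows that $\theta M(t+\epsilon)$ misses $\conv M(t)$ for $0\le t<T^*-\epsilon$.

Now fix $t$ and $x=x(t)$. For small $\epsilon$ there are unit vectors $P_\epsilon$ with
\[
\ip{P_\epsilon}y\le\ip{P_\epsilon}{\theta x(t+\epsilon)}\qquad\forall\,y\in M(t).
\]
Let $P$ be a limit point as $\epsilon\to0$. Then $\ip P\cdot\le\ip Px$ on $M(t)$. Choosing $y=x$ and dividing by $\epsilon$, we also get $\ip P{x+\gamma F\nu}\le0$. Write $P=ax+b\nu$. From \eqref{E:support} and $\ka_1\le F\le\ka_n$,
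\[
a+\gamma bF\le0\le a+bF.
\]
Since $P\neq0$, this implies $b(1-\gamma)>0$. For $y\in M(t)$ we conclude that
\[
b\ip\nu y\le a(1-\ip xy)\le-b\gamma F(1-\ip xy).
\]
Division by $-b$ gives the first inequality of \eqref{E:nc} for $\gamma=\alpha$ and the second for $\gamma=\beta$.
\end{proof}

For $x\in M(t)$ and $\gamma>0$, the set
\[
\mathcal B(x,\gamma)=\{y\in\Sp^{n+1}:\ip{\gamma x-\nu}y\ge\gamma\}
\]
is the closed geodesic ball of radius $\operatorname{arccot}\gamma$ that is tangent to $M(t)$ at $x$ and has the same exterior normal. Thus \eqref{E:nc} and its limit as $y\to x$ give:

\begin{cor}\label{C:balls}
At every $x\in M(t)$,
\[
\mathcal B(x,\beta F)\subset\hat M(t)\subset\mathcal B(x,\alpha F)\qquad\text{and}\qquad\alpha F\le\ka_i\le\beta F.
\]
In particular, the eigenvalues of $F^{ij}$ lie between two positive constants.
\end{cor}

\section{Contracting flows: shrinking to a point}

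We use the interior estimates of Krylov \cite[Section 5.5]{Kr} and Schauder in the following form. Let $G$ be smooth, and strictly elliptic and convex in the matrix variable, on an open set that is convex in this variable. Suppose that $\psi$ is a smooth solution of $\partial_s\psi=G(\xi,\psi,D\psi,D^2\psi)$ on $\Sp^n\times[-s_0,0]$ whose $2$-jets lie in a compact subset of this set. Then $|\psi(0,\cdot)|_m$ is bounded in terms of $m$, $s_0$, $G$ and the compact set. The bound is uniform when $G$ depends smoothly on a parameter in a compact interval.

\begin{lem}\label{L:reg}
Let $0<\varrho\le1\le\Lambda$. Suppose that on the time interval $[t-\varrho^2/\Lambda,t]$ the flow is a graph about an interior point $q$, and that the numbers $\varrho^{-1}\tan\frac u2$ and $\varrho\ka_i$ lie in $[\Lambda^{-1},\Lambda]$. Then $\psi=\varphi-\log\varrho$ satisfies $|\psi(t,\cdot)|_m\le c(m,\Lambda,F)$ for every $m$.
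\end{lem}

\begin{proof}
By assumption, $\psi$ is bounded and $\sin u$ is comparable to $\varrho$. So \eqref{E:grad} bounds $D\psi$, and then \eqref{E:graph} bounds $D^2\psi$. In the time variable $s=t/\varrho^2$,
\[
\partial_s\psi=-\frac{\varrho^2}{\sin^2u}\,F\big(\cos u\,\delta^i_j-(\sigma^{ik}-v^{-2}\psi^i\psi^k)\psi_{kj}\big).
\]
Since $\tan\frac u2=\varrho e^\psi$, the functions $\varrho/\sin u$ and $\cos u$ are smooth in $(\psi,\varrho)\in\R\times[0,1]$. The argument of $F$ has the eigenvalues $v\sin u\,\ka_i$, which stay in a compact subset of $\Gamma_+$. The right-hand side is elliptic and convex in $D^2\psi$, so the estimates quoted above apply.
\end{proof}

A geodesic sphere of radius $r<\frac\pi2$ evolves by $\dot r=-\cot r$ and vanishes after the time $-\log\cos r$. The body $\hat M_0$ lies in a ball of some radius $R_0<\frac\pi2$. Hence $T^*<\infty$ by comparison, and we may define $\Theta=\arccos e^{t-T^*}$.

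\begin{lem}\label{L:radii}
Every ball containing $\hat M(t)$ has radius at least $\Theta(t)$. Every ball contained in $\hat M(t)$ has radius at most $\Theta(t)$.
\end{lem}

\begin{proof}
An enclosing sphere cannot vanish before $T^*$, which proves the first claim.

If the second failed, some enclosed sphere would survive beyond $T^*$. Then all the bodies $\hat M(t)$ would contain a fixed ball with center $q$ and radius $r_0>0$. Corollary~\ref{C:balls} would give
\[
\beta^{-1}\cot R_0\le F\le\alpha^{-1}\cot r_0,
\]
so the principal curvatures would stay in a compact subset of $\Gamma_+$. In polar coordinates about $q$ we would have $r_0\le u\le2R_0<\pi$. By Lemma~\ref{L:reg} with $\varrho=1$, the flow would converge smoothly to a strictly convex hypersurface as $t\to T^*$. It could then be continued, a contradiction.
\end{proof}

\begin{thm}\label{T:point}
The flow shrinks to a point $x_0$, which is interior to every $\hat M(t)$. In polar coordinates about $x_0$, for $0\le t<T^*$,
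\begin{equation}\label{E:scale}
c^{-1}\le\Theta\ka_i\le c,\qquad c^{-1}\Theta\le u\le c\Theta,\qquad u_{\min}\le\Theta\le u_{\max}.
\end{equation}
\end{thm}

\begin{proof}
Applying Lemma~\ref{L:radii} to the two balls of Corollary~\ref{C:balls}, we obtain
\[
\beta^{-1}\cot\Theta\le F\le\alpha^{-1}\cot\Theta.
\]
This proves the first estimate, because $\Theta\le\Theta(0)<\frac\pi2$. It also shows that $\mathcal B(x,\alpha F)$ has radius at most $c\Theta$. So the strictly decreasing bodies $\hat M(t)$ shrink to a point $x_0$, and $u\le c\Theta$. Integrating $\partial_tu=-vF\le\beta^{-1}\dot\Theta$ from $t$ to $T^*$ gives $u\ge\beta^{-1}\Theta$. The last estimate is again Lemma~\ref{L:radii}.
\end{proof}

\section{The rescaled flow}

All graphs of $M(t)$ are now taken about $x_0$.

\begin{thm}\label{T:smooth}
For $0\le t<T^*$, the quantities $u/\Theta$, $D\varphi$, $\Theta^{-2}g_{ij}$ and $\Theta h^i_j$ are bounded in every $C^m(\Sp^n)$, and $\Theta^{-2}g$ is uniformly equivalent to $\sigma$.
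\end{thm}

\begin{proof}
Only times $t$ close to $T^*$ have to be considered. Put $\varrho=\Theta(t)$. Since $-2\le\frac d{dt}\Theta^2\le0$, we have $\varrho\le\Theta\le\sqrt3\,\varrho$ on $[t-\varrho^2,t]$. By \eqref{E:scale}, Lemma~\ref{L:reg} applies with a constant $\Lambda$ independent of $t$. Hence $\psi=\varphi-\log\Theta$ is bounded in every $C^m$. The claims follow from $u=2\arctan(\Theta e^\psi)$ and \eqref{E:graph}.
\end{proof}

\section{Convergence to a sphere}\label{S:round}

Let $W=F^{-1}A$, let $S$ be its trace-free part, and put
\[
f=|W|^2-n=|S|^2+\tfrac1n\big((\tr W)^2-n^2\big).
\]
By Corollary~\ref{C:balls} and Lemma~\ref{L:F}\,(ii), we have $0\le\tr W-n\le c|S|^2$. Therefore
\begin{equation}\label{E:fS}
|S|^2\le f\le c|S|^2.
\end{equation}

\begin{lem}\label{L:Lp}
For a sufficiently large integer $p$ we have $\int_{M(t)}f^p\le c\,\Theta^{n+1}$.
\end{lem}

\begin{proof}
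From \eqref{E:evol},
\begin{align*}
\mathcal Lf={}&2F^{-1}F^{kl}\nabla_kF\nabla_lf-2F^{kl}\ip{\nabla_kW}{\nabla_lW}\\
&+2F^{-1}W^{ij}F^{kl,rs}\nabla_ih_{kl}\nabla_jh_{rs}+4\big(\tr W-F^{kl}g_{kl}|W|^2\big).
\end{align*}
Both terms in the second line are nonpositive. For the first this follows from concavity and $W>0$. For the second it follows from $F^{kl}g_{kl}\ge1$ and $|W|^2\ge\frac1n(\tr W)^2\ge\tr W$.

For an integer $p\ge2$, set
\[
I=\int_Mf^p,\qquad X=\int_Mf^{p-2}|\nabla f|^2,\qquad Y=\int_Mf^{p-1}|\nabla W|^2.
\]
In the next three displays, $c$ does not depend on $p$. The volume element decreases along the flow, and by Theorem~\ref{T:smooth} both $F^{-1}\nabla F$ and $\nabla_kF^{kl}$ are bounded by $c\Theta^{-1}$. We multiply the equation for $f$ by $pf^{p-1}$, integrate by parts, and use Young's inequality:
\begin{equation}\label{E:Idot}
\begin{aligned}
\dot I&\le-c^{-1}(p^2X+pY)+cp\,\Theta^{-1}\sqrt{XI}\\
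&\le-c^{-1}(p^2X+pY)+c\,\Theta^{-2}I.
\end{aligned}
\end{equation}
Let $s_i$ be the eigenvalues of $S$. The Ricci identity and the Gau{\ss} equation, together with \eqref{E:scale} and \eqref{E:fS}, give
\[
S^{ij}(\nabla^k\nabla_iS_{jk}-\nabla_i\nabla^kS_{jk})=\sum_{i<k}(1+\ka_i\ka_k)(s_i-s_k)^2\ge c^{-1}\Theta^{-2}f.
\]
We multiply this by $f^{p-1}$ and integrate by parts. Since $|S|\le\sqrt f$ and $|\nabla S|\le|\nabla W|$,
\begin{equation}\label{E:poinc}
\Theta^{-2}I\le c\big(Y+p\sqrt{XY}\big)\le cp^{-1/2}(p^2X+pY).
\end{equation}
For large $p$, \eqref{E:Idot} and \eqref{E:poinc} imply $\dot I\le-(n+1)\Theta^{-2}I$. As $-\dot\Theta=\cot\Theta\le\Theta^{-1}$, the function $\Theta^{-n-1}I$ is nonincreasing.
\end{proof}

\begin{thm}\label{T:round}
There is $\delta>0$ such that $|u/\Theta-1|_m\le c_m\Theta^\delta$ for every $m$.
\end{thm}

\begin{proof}
By Lemma~\ref{L:Lp} and Theorem~\ref{T:smooth}, we have $\int_{\Sp^n}|S|^{2p}\le c\Theta$, and $S$ is bounded in every $C^m(\Sp^n)$. Interpolation yields $\delta>0$ with
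\[
|S|+\Theta|\nabla S|\le c\Theta^{2\delta}.
\]
The Codazzi equation gives $\frac{n-1}n\nabla H=\operatorname{div}(FS)$, so $|\nabla H|\le c\Theta^{2\delta-2}$. The intrinsic diameter of $M(t)$ is at most $c\Theta$, and $|\frac1nH-F|\le cF|S|^2$. Hence
\[
\osc F\le c\Theta^{2\delta-1}.
\]
At extremal points of $u$ we have $\partial_tu=-F$. Thus the locally Lipschitz function $\osc u$ satisfies $\frac d{dt}\osc u\ge-\osc F$ almost everywhere. It tends to $0$ as $t\to T^*$, so
\[
\osc u\le c\int_t^{T^*}\Theta^{2\delta-1}\,dt=c\int_0^\Theta r^{2\delta-1}\tan r\,dr\le c\Theta^{1+2\delta}.
\]
Since $u_{\min}\le\Theta\le u_{\max}$, we conclude that
\begin{equation}\label{E:C0}
|u/\Theta-1|_0\le c\Theta^{2\delta}.
\end{equation}
The inequality $|\phi|_m^2\le c_m|\phi|_0|\phi|_{2m}$ and Theorem~\ref{T:smooth} finish the proof.
\end{proof}

\section{The inverse curvature flow}\label{S:inv}

It remains to pass to the polar hypersurfaces. Since $x_0$ is interior to $\hat M(t)$, \eqref{E:convex} shows that $\tilde M(t)\subset\mathcal H(-x_0)$ for all $t$. By \eqref{E:scale}, the numbers $\Theta^{-1}\tilde\ka_i=(\Theta\ka_i)^{-1}$ lie between positive constants.

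Choose $t_0$ such that $u\le1$ for $t\ge t_0$. Then $M(t)$ stays in a compact subset of $\mathcal H(x_0)$, and $-x_0$ is an interior point of the polar body. So $\tilde M(t)$ is the graph of a function $u^*$ about $-x_0$.

\begin{thm}\label{T:inv}
After increasing $t_0$ if necessary, we have for all $m$ and $t\ge t_0$
\[
|\tfrac\pi2-u^*|_m\le c_m\Theta\qquad\text{and}\qquad|(\tfrac\pi2-u^*)\Theta^{-1}-1|_m\le c_m\Theta^\delta.
\]
\end{thm}

\begin{proof}
Write $\nu(\xi)=-\cos u^*(\eta)\,x_0+\sin u^*(\eta)\,\eta$. This defines a diffeomorphism $\eta=\eta(\xi)$ of $\Sp^n$, and \eqref{E:graph} shows that
\begin{equation}\label{E:ustar}
\tfrac\pi2-u^*\circ\eta=\arcsin(v^{-1}\sin u),\qquad
\eta=\frac{\cos u\,\xi-D\varphi}{\sqrt{\cos^2u+|D\varphi|^2}}.
\end{equation}
By Theorem~\ref{T:smooth}, both $\eta$ and $\Theta^{-1}(\frac\pi2-u^*\circ\eta)$ are bounded in every $C^m$. The metric of $\tilde M$ satisfies
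\[
d(u^*\circ\eta)^2+\sin^2(u^*\circ\eta)\,\eta^*\sigma=(h_{ik}h^k_j)\ge c^{-1}\sigma,
\]
and the first term on the left is $O(\Theta^2)$. So $\eta^*\sigma\ge(2c)^{-1}\sigma$ for $t\ge t_0$ if $t_0$ is close to $T^*$. Consequently $\eta^{-1}$ is also bounded in every $C^m$, and the first estimate follows.

From \eqref{E:ustar}, \eqref{E:grad} and $v\ge1$ we get $u_{\min}\le\frac\pi2-u^*\le u_{\max}$. The second estimate now follows from \eqref{E:C0} by the same interpolation as before.
\end{proof}

In particular, $\tilde M(t)$ converges smoothly to the equator of $\mathcal H(-x_0)$. Together with Lemma~\ref{L:dual} and Theorems~\ref{T:point}, \ref{T:smooth} and~\ref{T:round}, this proves Theorem~\ref{T:main}.

\begin{thebibliography}{99}

\bibitem{ALL} O.~Alvarez, J.-M.~Lasry and P.-L.~Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. \textbf{76} (1997), 265--288.

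\bibitem{A94} B.~Andrews, \emph{Contraction of convex hypersurfaces in Euclidean space}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 151--171.

\bibitem{A07} B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem{A12} B.~Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem{AHLW} B.~Andrews, X.~Han, H.~Li and Y.~Wei, \emph{Non-collapsing for hypersurface flows in the sphere and hyperbolic space}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015), 331--338.

\bibitem{AL} B.~Andrews and M.~Langford, \emph{Two-sided non-collapsing curvature flows}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{15} (2016), 543--560.

\bibitem{ALM} B.~Andrews, M.~Langford and J.~McCoy, \emph{Non-collapsing in fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 23--32.

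\bibitem{BL} T.~Bourni and M.~Langford, \emph{Differential Harnack inequalities via concavity of the arrival time}, arXiv:1912.06623.

\bibitem{dCW} M.~P.~do Carmo and F.~W.~Warner, \emph{Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. \textbf{4} (1970), 133--144.

\bibitem{CP} C.~Gerhardt, \emph{Curvature Problems}, Series in Geometry and Topology, vol.~39, International Press, 2006.

\bibitem{G} C.~Gerhardt, \emph{Curvature flows in the sphere}, J. Differential Geom. \textbf{100} (2015), 301--347; arXiv:1308.1607.

\bibitem{H} G.~Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{Ko} N.~Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983), 603--614.

\bibitem{Kr} N.~V.~Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, Dordrecht, 1987.

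\bibitem{MS} M.~Makowski and J.~Scheuer, \emph{Rigidity results, inverse curvature flows and Alexandrov--Fenchel type inequalities in the sphere}, Asian J. Math. \textbf{20} (2016), 869--892.

\bibitem{SW} W.~Sheng and X.-J.~Wang, \emph{Singularity profile in the mean curvature flow}, Methods Appl. Anal. \textbf{16} (2009), 139--155.

\bibitem{SZ} W.~Sheng and Y.~Zhu, \emph{Finite-shift inverse-concavity and exterior noncollapsing for fully nonlinear curvature flows of nonconvex hypersurfaces}, arXiv:2610.29852.

\bibitem{T} K.~Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\end{thebibliography}

\end{document}
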